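\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cf}{\sqsubseteq}
\newcommand{\opt}{\operatorname{opt}}

\newtheorem{THE}{Theorem}
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{PRO}[THE]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Tractability of ILP with Small Treedepth
and Small Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integer Linear Programming (ILP) is fixed-parameter tractable when the
parameters are the treedepth of the primal graph and the largest number in
the constraints, as Ganian and Ordyniak have shown. The known proofs rest
either on Lenstra's algorithm or on structure theorems for the Graver bases
of multistage stochastic matrices.

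We give a short proof that needs neither, and does not even use linear
programming. Gaussian elimination of the leaves of the decomposition, with a
suitable pivot rule, shows that it suffices to search a box whose radius
depends only on the parameters. If linear programming is allowed, the same
lemma handles arbitrary right-hand sides, with a triple-exponential
dependence on the treedepth.
\end{abstract}

\begin{keyword}
Integer Linear Programming \sep treedepth \sep parameterized complexity
\sep Gaussian elimination
\end{keyword}
\end{frontmatter}

\section{Introduction}

Many combinatorial problems are solved by writing them as integer linear
programs, so it is useful to know which structural properties make such
programs easy. We consider the problem in the following form.

\begin{center}
\fbox{\begin{minipage}{0.93\columnwidth}
\textsc{Integer Linear Programming} (ILP)\\[4pt]
\begin{tabular}{lp{0.78\linewidth}}
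Input: & $A\in\Z^{m\times n}$, $b\in\Z^m$ and $s\in\Z^n$.\\
Task: & Find an $x\in\Z^n$ that maximizes $s^Tx$ subject to $Ax\le b$.
If there is none, decide whether $Ax\le b$ holds for some $x\in\Z^n$.
\end{tabular}
\end{minipage}}
\end{center}

The main theorem of Ganian and Ordyniak~\cite{GO} states that ILP is
fixed-parameter tractable with respect to the treedepth $k$ of the primal
graph and the largest absolute value $\ell$ of an entry of $A$ or $b$. If
the variables had small domains, plain branching would prove this. The
difficulty is that they range over all integers.

\paragraph{Our contribution}
We prove this theorem from scratch (Theorem~\ref{thm:main}). The algorithm
runs plain branching twice, over a box whose radius depends only on $k$ and
$\ell$. Its correctness comes from one lemma (Lemma~\ref{lem:elim}), whose
proof is an induction with one round of Gaussian elimination per level of
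the decomposition. We do not classify or prune subtrees, and we need no
result from the theory of linear or integer programming.
Table~\ref{tab:proofs} compares this with the earlier proofs.

The argument also gives more than the original statement. In~\cite{GO} the
variables of the objective form a clique in the primal graph, so there are
at most $k$ of them; here the objective is arbitrary. In
Section~\ref{sec:rhs}, which Theorem~\ref{thm:main} does not depend on, one
further paragraph removes the bound on $b$. This recovers the stronger
tractability result of Kouteck\'y, Levin and Onn~\cite{KLO}.

\begin{table}[t]
\centering\small
\begin{tabular}{lp{0.52\columnwidth}l}
\toprule
Proof & Main ingredients & Dependence\\
\midrule
\cite{GO} & pruning of equivalent subtrees, Lenstra's algorithm & tower\\
\cite{AH,KLO} & well-quasi-ordering, Graver bases, augmentation
  & computable\\
\cite{Klein,EHKKLO} & Graver bases, Klein's lemma, augmentation & tower\\
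\cite{CEPVW} & Graver bases, a stronger Klein lemma, linear programming
  & tower\\
\cite{KR} & Graver bases, a multistage Klein lemma, the algorithm
  of~\cite{EHKKLO} or~\cite{CEPVW} & triple exp.\\
Here & Gaussian elimination, branching & triple exp.\\
\bottomrule
\end{tabular}
\caption{Proofs of the theorem. The last column describes how the running
time bound grows with the height of a given treedepth decomposition.}
\label{tab:proofs}
\end{table}

\paragraph{Related Work}
The original proof~\cite{GO} deletes equivalent subtrees until few variables
remain and then calls Lenstra's algorithm~\cite{Lenstra}. The later proofs
bound the entries of Graver basis elements, or the distance between
fractional and integral optima. The first such bound comes from the
finiteness theorem of Aschenbrenner and Hemmecke~\cite{AH}, and is the one
used in~\cite{KLO}. Explicit bounds~\cite{Klein,EHKKLO,CEPVW,KR} are
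obtained by decomposing a vector separately in each branch of the tree. The
decompositions must then be reconciled on the shared variables, which is
done by a lemma of Klein~\cite{Klein} on submultisets with equal sums, or by
a generalization of it. Recent work on two-stage programs~\cite{ER,Ligthart}
allows some large entries in $A$, and again calls algorithms for integer
programming in fixed dimension.

Closest to this paper are the proximity results of Cslovjecsek et
al.~\cite{CEPVW} and of Klein and Reuter~\cite{KR}. Up to its form and its
bound, the statement of Lemma~\ref{lem:elim} is implicit there, and
branching within a box is also the strategy of~\cite{CEPVW}. What we
contribute is the proof of the lemma. It makes each leaf a linear function
of its ancestors, so there is nothing to reconcile.

Eliminating an integer variable through its nearest constraint is an idea
from Cooper's decision procedure for Presburger arithmetic~\cite{Cooper};
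see~\cite{CMS} for a version in terms of Gaussian elimination. The remaining
steps are standard, and we prove them for completeness. They are the
homogenization in Lemma~\ref{lem:short} (see~\cite{Schrijver}), the
branching in Lemma~\ref{lem:branch} (see~\cite{FQ,JK}), and the exchange
argument of Cook et al.~\cite{CGST} in Section~\ref{sec:rhs}.

\section{Preliminaries}

For real numbers $\alpha,\beta$ we write $\alpha\cf\beta$ if $\alpha$ lies
between $0$ and $\beta$, endpoints included. For vectors, $\cf$ is meant
coordinatewise. This relation is transitive, and it is preserved when both
sides are multiplied by the same real number. If $g\cf z$, then
$\|z-g\|_1=\|z\|_1-\|g\|_1$. Finally, for real $\alpha,\beta$,
\begin{equation}\label{eq:half}
|\beta|\le|\alpha|\quad\Longrightarrow\quad
\tfrac12(\alpha-\beta)\cf\alpha .
\end{equation}

\subsection{Integer Linear Programming}

Let $I=(A,b,s)$ be an instance, of encoding length $|I|$. We identify the
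variables with the columns of $A$, and say that a row $a$ of $A$
\emph{contains} the variable $v$ if $a_v\ne0$. A vector $x\in\Z^n$ is
\emph{feasible} if $Ax\le b$, and a feasible vector that maximizes $s^Tx$ is
a \emph{solution}. We let $\ell$ be the least positive integer that bounds
the absolute values of all entries of $A$ and $b$.

The \emph{primal graph} $G_A$ has the variables as vertices, and two of them
are adjacent if some row contains both. The graph used in~\cite{GO} has
further edges between the variables of the objective. Its treedepth is at
least that of $G_A$, so our results apply to it as well.

\subsection{Parameterized Complexity}

A problem is \emph{fixed-parameter tractable} with respect to $k$ and $\ell$
if it can be solved in time $f(k,\ell)\cdot|I|^{\bigoh(1)}$ for a computable
function $f$.

\subsection{Treedepth}

In a rooted forest, a vertex without children is a \emph{leaf} and all other
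vertices are \emph{inner}. The \emph{height} is the largest number of
vertices on a root-to-leaf path.

\begin{DEF}
A \emph{decomposition} of a graph is a rooted forest on its vertices in
which, for every edge of the graph, one endpoint is an ancestor of the
other. The \emph{treedepth} is the least height of a decomposition.
\end{DEF}

By a decomposition of $A$ we mean one of $G_A$, that is, a rooted forest in
which the variables of each row lie on a single root-to-leaf path.
Throughout, $k$ is the treedepth of $G_A$. The following fact is well
known~\cite{NOdM}.

\begin{PRO}\label{pro:dfs}
Every depth-first search forest of $G_A$ is a decomposition of height less
than $2^k$.
\end{PRO}

\begin{proof}
Depth-first search in an undirected graph leaves no cross edges, so the
forest is a decomposition. Its root-to-leaf paths are paths of $G_A$. In a
decomposition of height $k$, any path of the graph lies in one tree, and
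deleting the root of that tree splits it into at most two paths. By
induction on $k$, the path has at most $2(2^{k-1}-1)+1=2^k-1$ vertices.
\end{proof}

\section{Eliminating Leaves to Solve ILP}\label{sec:main}

This section contains the complete proof of the theorem of Ganian and
Ordyniak.

\begin{THE}\label{thm:main}
ILP can be solved in time $f(k,\ell)\cdot|I|^{\bigoh(1)}$ for a computable
function~$f$.
\end{THE}

The plan is to split off from any long vector $z$ a non-zero integer vector
$g$ with $Ag\cf Az$. If a row $a$ contains a leaf $v$, then $|az/a_v|$ is
the distance from $z$ to the hyperplane $\{x: ax=0\}$ along the axis of $v$.
We require $g$ to lie on the \emph{nearest} of these hyperplanes. This
eliminates $v$, and by~\eqref{eq:half} it costs only a factor of two in the
other rows. No row contains two leaves, so all leaves can be eliminated at
once.

For integers $h,\Delta\ge1$ define
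\[
\rho(0,\Delta)=1,\qquad
\rho(h,\Delta)=2h\Delta\cdot\Delta!\cdot\rho(h-1,2\Delta^2).
\]

\begin{LEM}\label{lem:elim}
Let $A\in\Z^{m\times n}$ have entries of absolute value at most $\Delta$ and
a decomposition $T$ of height at most $h$. If $z\in\R^n$ has a coordinate of
absolute value at least $\rho(h,\Delta)$, then there is a non-zero
$g\in\Z^n$ with $g\cf z$ and $Ag\cf Az$.
\end{LEM}

\begin{proof}
We use induction on $h$, for all $\Delta$ simultaneously. For $h=0$ there
are no variables and the statement is vacuous, so let $h\ge1$. Append the
rows of the identity matrix to $A$, which preserves the hypotheses. Now
every variable is contained in some row, and $Ag\cf Az$ implies $g\cf z$.
Put $R=2\cdot\Delta!\cdot\rho(h-1,2\Delta^2)$, so that
$\rho(h,\Delta)=h\Delta R$. Note that if a row contains a leaf $v$, then its
other variables are among the at most $h-1$ proper ancestors of $v$.

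\smallskip\noindent
\emph{Case 1: $|z_u|<R$ for every inner vertex $u$.}
Then $|z_v|\ge h\Delta R$ for some leaf $v$. Let $g_v\in\{-1,1\}$ be the
sign of $z_v$, and let $g$ be zero elsewhere. If a row $a$ does not contain
$v$, then $ag=0\cf az$. If it does, then
\[
|az/a_v-z_v|\le(h-1)\Delta R\le|z_v|-1 .
\]
Hence $g_v\cf az/a_v$, and multiplying by $a_v$ gives $ag\cf az$.

\smallskip\noindent
\emph{Case 2: $|z_u|\ge R$ for some inner vertex $u$.}
For each leaf $v$, choose as its \emph{pivot} a row $p$ that minimizes
$|pz/p_v|$ among the rows containing $v$. For a row $a$ containing a leaf
$v$ with pivot $p$, put
\[
\hat a=p_v\,a-a_v\,p ,
\]
which contains only proper ancestors of $v$. For a row $a$ containing no
leaf, put $\hat a=a$. The rows $\hat a$ form an integer matrix on the inner
vertices. Its entries have absolute value at most $2\Delta^2$, and deleting
the leaves of $T$ gives a decomposition of it of height at most $h-1$.

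Apply the induction hypothesis to this matrix and to the restriction of
$z/(2\cdot\Delta!)$ to the inner vertices, and multiply the resulting vector
by $\Delta!$. This defines $g$ on the inner vertices. Its values there are
multiples of $\Delta!$, not all zero, and
\begin{equation}\label{eq:ind}
\hat ag\cf\tfrac12\,\hat az\qquad\text{for every row $a$.}
\end{equation}
For each leaf $v$ with pivot $p$, define $g_v$ by the equation $pg=0$. It is
an integer because $p_v$ divides $\Delta!$.

If a row $a$ contains no leaf, then~\eqref{eq:ind} gives
$ag\cf\frac12az\cf az$. If $a$ contains a leaf $v$ with pivot $p$, then
$\hat ag=p_v\cdot ag$, and dividing~\eqref{eq:ind} by $p_v$ gives
\[
ag\;\cf\;\frac12\Bigl(az-\frac{a_v}{p_v}\,pz\Bigr)\;\cf\;az .
\]
The last step is~\eqref{eq:half}, which applies because
$|(a_v/p_v)\,pz|\le|az|$ by the choice of~$p$.
\end{proof}

For the rest of the section, fix an instance $I=(A,b,s)$ and a decomposition
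$T$ of $A$ of height $h$. Put $M=\rho(h+1,\ell)$, and call a vector
\emph{short} if it lies in $\{-M,\dots,M\}^n$. The next lemma shows that
short vectors are all we need to examine.

\begin{LEM}\label{lem:short}
Every feasible vector $x$ is the sum of one short feasible vector and zero
or more short vectors $g$ with $Ag\le0$.
\end{LEM}

\begin{proof}
We use induction on $\|x\|_1$. If $x$ is short we are done, so assume that
$\lambda=M/\|x\|_\infty$ is less than $1$. The matrix $(A\mid -b)$ has a
decomposition of height $h+1$, obtained by placing its last column above the
roots of $T$. Lemma~\ref{lem:elim}, applied to this matrix and to
$z=(\lambda x,\lambda)$, gives a non-zero integer vector $(g,t)$ with
\[
g\cf\lambda x,\qquad t\cf\lambda,\qquad Ag-tb\cf\lambda(Ax-b).
\]
Since $0<\lambda<1$, we have $t=0$. Thus $g$ is non-zero and short,
$g\cf x$, and $Ax-b\le Ag\le0$. So $x-g$ is feasible and
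$\|x-g\|_1<\|x\|_1$, and the induction hypothesis applies to $x-g$.
\end{proof}

It remains to search a box, which we do by branching along $T$.

\begin{LEM}\label{lem:branch}
Given a set $D_v$ of at most $d$ integers for each variable $v$, one can
find a best feasible vector in $\prod_vD_v$, or report that there is none,
with $d^{\,h}\cdot(n+m)^{\bigoh(1)}$ arithmetic operations.
\end{LEM}

\begin{proof}
Check the constraints without variables directly, and attach every other
constraint to its deepest variable in $T$. For a variable $v$ and an
assignment $\alpha$ of its proper ancestors, let $\opt(v,\alpha)$ be the
largest contribution that the subtree rooted at $v$ can make to $s^Tx$,
subject to the given domains and the constraints attached within that
subtree. No constraint involves the subtrees of two different children, so
\[
\opt(v,\alpha)=\max_{\xi}\Bigl(s_v\xi+
\sum_{w\text{ child of }v}\opt\bigl(w,\alpha\cup\{v\mapsto\xi\}\bigr)\Bigr).
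\]
Here $\xi$ ranges over the values in $D_v$ that, together with $\alpha$,
satisfy the constraints attached to $v$, and $\max\emptyset=-\infty$. For
each $v$ there are at most $d^{\,h}$ pairs $(\alpha,\xi)$. The optimum is
the sum of $\opt(r,\emptyset)$ over the roots $r$. If it is finite, the
maximizing choices give a vector that attains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $T$ by depth-first search, so that $h<2^k$ by
Proposition~\ref{pro:dfs}. Use Lemma~\ref{lem:branch} to find a best short
feasible vector $x^*$. If there is none, then $I$ has no feasible vector, by
Lemma~\ref{lem:short}. Otherwise apply Lemma~\ref{lem:branch} to $(A,0,s)$
to decide whether some short $g$ satisfies $Ag\le0$ and $s^Tg>0$.

If so, the vectors $x^*+g,\,x^*+2g,\dots$ are feasible and their values tend
to infinity, so $I$ has feasible vectors but no solution. If not, then by
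Lemma~\ref{lem:short} no feasible vector is better than $x^*$, so $x^*$ is a
solution.

The two searches take $(2M+1)^h\cdot(n+m)^{\bigoh(1)}$ operations on numbers
of length polynomial in $|I|$ and $\log M$. Both $h$ and $M$ are bounded by
computable functions of $k$ and $\ell$.
\end{proof}

\section{Running Time and Large Right-Hand Sides}\label{sec:rhs}

We now make the bound explicit and drop the restriction on $b$. Since
$2\Delta\cdot\Delta!\le2^{\Delta+\Delta^2}\le2^{4\Delta^2-2\Delta}$,
induction on $h$ gives
\begin{equation}\label{eq:bound}
\rho(h,\Delta)\le h!\cdot2^{(2\Delta)^{2^h}-2\Delta}.
\end{equation}
On a decomposition of height $h$, the algorithm of Section~\ref{sec:main}
therefore takes time $2^{(2\ell)^{\bigoh(2^h)}}\cdot|I|^{\bigoh(1)}$.

The next theorem uses two published algorithms. First, a decomposition of
height $k$ can be computed in time
$2^{\bigoh(k^2)}\cdot|I|^{\bigoh(1)}$~\cite{RRSS}. Second, the
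\emph{relaxation} $\max\{s^Ty: Ay\le b,\ y\in\R^n\}$ can be solved in
polynomial time~\cite{Khachiyan,Schrijver}. That is, one can detect that it
is infeasible, or find a rational optimum, or find an integer vector $r$
with $Ar\le0$ and $s^Tr>0$.

\begin{THE}\label{thm:rhs}
Let $\Delta\ge1$ be an integer that bounds the absolute values of the
entries of $A$. Then ILP can be solved in time
$2^{(2\Delta)^{\bigoh(2^k)}}\cdot|I|^{\bigoh(1)}$, for arbitrary $b$
and~$s$.
\end{THE}

\begin{proof}
If the relaxation is infeasible, so is $I$. If we find a vector $r$ as
above, then $I$ has no solution, and we decide feasibility by starting again
with $s=0$. So let $y$ be an optimum of the relaxation, and consider a
feasible $x\in\Z^n$ with $\|y-x\|_\infty\ge\rho(k,\Delta)$.
Lemma~\ref{lem:elim} gives a non-zero integer vector $g\cf y-x$ with
$Ag\cf A(y-x)$. For every row $a$, both $a(x+g)$ and $a(y-g)$ lie between
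$ax$ and $ay$, so $x+g$ and $y-g$ satisfy all constraints. As $y$ is
optimal, $s^Tg\ge0$. Hence $x+g$ is feasible and at least as good as $x$,
and $\|y-(x+g)\|_1\le\|y-x\|_1-1$. After finitely many such steps we have
$\|y-x\|_\infty<\rho(k,\Delta)$. It thus suffices to search this box around
$y$ by Lemma~\ref{lem:branch}, using a decomposition of height $k$. The time
bound follows from~\eqref{eq:bound}.
\end{proof}

For fixed $\Delta$, the dependence on $k$ in Theorem~\ref{thm:rhs} is
$2^{2^{2^{k+\bigoh(1)}}}$. Hunkenschr\"oder et al.~\cite{HKKLL} exclude
$2^{2^{2^{o(k)}}}$ under the Exponential Time Hypothesis, already for
constant entries. The bound of Klein and Reuter~\cite{KR} is
$2^{(k\Delta)^{\bigoh(k^{3t+1})}}$ for matrices with $t$ stages. It is
better than ours for constant $t$, and weaker when $t$ is proportional to
$k$.

\section{Concluding Notes}

The tractability of ILP with small treedepth and small coefficients follows
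from a single pivot rule: eliminate each leaf through its nearest
hyperplane. The same rule gives a bound on Graver bases of the kind that
earlier algorithms rely on. If $z\in\Z^n$ satisfies $Az=0$ and
$\|z\|_\infty>\rho(k,\Delta)$, then Lemma~\ref{lem:elim}, applied to
$\rho(k,\Delta)z/\|z\|_\infty$, gives an integer vector $g\notin\{0,z\}$
with $g\cf z$ and $Ag=0$. So the Graver basis, which consists of the
$\cf$-minimal non-zero integer vectors in the kernel of $A$, has entries of
absolute value at most $\rho(k,\Delta)$.

We have not optimized the polynomial factor. Strongly polynomial and
near-linear running times for arbitrary $b$~\cite{KLO,CEPVW} need further
arguments, which this paper does not replace.

\end{document}
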